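# Scaling laws of a dilute O(n) model on the kagome lattice near its critical branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branch 0 of the dilute O(n) model on the kagome lattice is perturbed by a change $t$ of the monomer fugacity and by a magnetic field $h$. An exact mapping turns both perturbations into a length-dependent weight for the loops of a critical random-cluster model. For all $0<n\le1$ we prove that the singular free energy is of order $L^{-2}$ throughout a neighborhood of the branch in the $(t,h)$ plane, where $L$ is an explicit length. For $h=0$ we prove matching upper and lower bounds on the spin correlation at all distances, on both sides of the transition. Corresponding results hold for the θ polymer at $n=0$. Together with recent results on the two-arm exponent, this determines $\nu$, $\alpha$, $\gamma$, $\eta$ and $\delta$.

## I. Introduction

Exact results on the two-dimensional O(n) model began with Nienhuis' analysis of the honeycomb lattice [1]. Blöte and Nienhuis [2] later found several critical branches on the square lattice. One of them, branch 0, is equivalent to a fully packed loop model of weight $n+1$, and describes a polymer θ point at $n=0$ [3].

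Li, Guo and Blöte [4] constructed branch 0 on the kagome lattice. They conjectured that its temperature and magnetic dimensions both equal

$$X=1-\frac1{2g},\qquad n+1=-2\cos\pi g,\quad 0<g\le 1, \tag{1}$$

and checked this with transfer matrices of width up to 18. Their calculations are made on the branch itself. The behavior near the branch then follows only from the scaling hypothesis.

Much has since been proved about the underlying random-cluster model with $1\le q\le4$. Its crossing estimates hold on the honeycomb lattice [5]. Its interfaces converge to SLE on the square lattice [6], and its large-scale geometry is universal [7]. Its scaling relations [8] and exponents [9,10] are known for changes of the bond weight. These results describe the dilute model on the branch, but not off it. A change of the monomer fugacity leads out of the random-cluster family, to a nonlocal measure for which no FKG inequality or crossing estimate is available. To our knowledge, the thermodynamic exponents of branch 0 have not been proved for any $n>0$.

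The present work derives the scaling laws off the branch, up to constant factors, without a scaling hypothesis. The characteristic length is defined in the manner of Kesten [11]. The closest precedent is the treatment of the critical Ising model in a field [12], which relies on correlation inequalities. We replace these by a comparison between the perturbed and the critical measure (Lemma 5), related in spirit to Ruelle's superstability estimates [13].

## II. Mappings

### A. The dilute model

Let $\mathcal D$ be a large rhombus of honeycomb sites. We use the part of the kagome lattice formed by the triangles around these sites, with edge set $\mathcal E$. The loops are edge-disjoint, do not cross, turn at every vertex, and have weight $n$. A turn is of type 2 if it crosses the honeycomb edge through the vertex, and of type 1 otherwise.

An empty vertex has weight 1. A vertex with one or two turns of type $i$ has weight $x_i$ or $z_i$ respectively. Put $N=n+1$, $q=N^2$ and $\rho=n/N$, and let $u$ be the positive root of $u^3-3qu-q^2=0$. We take

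$$x_i=e^{t}w_i,\qquad z_i=e^{2t}w_i,\qquad w_1=\frac{u}{u+N},\quad w_2=\frac N{u+N}. \tag{2}$$

A turn at a two-valent boundary vertex has weight $e^t$. The branch of Ref. [4] is $t=0$.

In the spin representation, a field is a factor $1+hs_a^1$ for the spin on each edge $a$. In the loop representation it allows open paths of weight $h^2$. These end at midpoints of edges, with at most one end per edge. The resulting partition function is $Z(t,h)$.

For $h=0$, the spin correlation $G(a,b)$ is the weight of the configurations with one open path from $a$ to $b$, divided by $Z(t,0)$. Bounds on $G$ refer to any limit point as $\mathcal D$ grows to the plane.

### B. Dilute model to a fully packed model

We use the coloring method of Refs. [2,4], now with $t$ and $h$ present. Color the given turns red and fill up every vertex with green turns, inserting $1=w_1+w_2$ at the empty vertices. The result is a fully packed loop configuration with colored turns. The path ends are the edges where the color changes.

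Summing over the colorings of a loop with $k$ turns gives

$$\Omega(k)=\lambda_+^k+\lambda_-^k+(n-1)e^{tk}, \tag{3}$$

where $\lambda_\pm$ are the eigenvalues of $\begin{pmatrix}1&he^{t/2}\\ he^{t/2}&e^t\end{pmatrix}$. The last term gives the entirely red loop its weight $n$.

For $t=h=0$ we have $\Omega=N$. The loops $\mathcal L$ are then the cluster boundaries [14] of the critical honeycomb random-cluster measure $\phi_{\mathcal D}$, with free boundary condition. Write $t'=\ln(1-h^2)$ and $\mu=(t'+nt)/N$. Since the loop lengths $|\mathcal L|$ add up to $|\mathcal E|$,

$$\frac{Z(t,h)}{Z(0,0)}=e^{\mu|\mathcal E|}\,\phi_{\mathcal D}[e^{H}],\qquad H=\sum_{\mathcal L}U(|\mathcal L|),\qquad U(k)=\ln\frac{\Omega(k)}N-\mu k. \tag{4}$$

For fixed small $t,h$, the weight $\Omega(k)$ is within constant factors of an exponential in $k$. Changing one vertex therefore changes the total weight by a bounded factor. By the usual cutting argument, $f(t,h)=\lim|\mathcal E|^{-1}\ln Z$ exists.

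For $h=0$ we have $\Omega(k)=1+ne^{tk}$, and we write $\phi_t=e^H\phi_{\mathcal D}/\phi_{\mathcal D}[e^H]$. An open path from $a$ to $b$ is one of the two arcs of a fully packed loop through $a$ and $b$. Denote the event that there is such a loop by $a\sim b$, and the arc lengths by $k_1,k_2$. Then

$$G(a,b)=\phi_t\!\left[1_{a\sim b}\,\frac{e^{tk_1}+e^{tk_2}}{1+ne^{t(k_1+k_2)}}\right]\asymp\phi_t\!\left[1_{a\sim b}\,e^{-|t|T}\right],\qquad T=\min(k_1,k_2). \tag{5}$$

The last relation holds for $t\le0$, and also for $t>0$ if $n>0$. Here $\asymp$ means equality up to positive constant factors. Constants $c,C>0$ depend only on $n$ unless indicated otherwise.

### C. Known properties at criticality

From now on $0\le n\le1$, so that $1\le q\le4$. Each kagome vertex is the center of a rhombic *tile*, whose diagonals are a honeycomb edge and its dual. The tile is open or closed together with that edge. We draw the loops as disjoint simple curves that separate open from dual clusters.

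Distances are measured in the maximum norm, and $\Lambda_r(z)$ is the square of half-side $r$ around $z$. For a square $Q$, the concentric square $j$ times as wide is $jQ$. Tiles and edges are assigned to regions by their centers. All scales in geometric constructions exceed a large constant $r_0$.

We write $\phi_D^\xi$ for the critical law in $D$, given the configuration $\xi$ outside $D$. In infinite volume, $\pi(r)$ is the probability that the loop through a fixed edge $e$ leaves $\Lambda_r(e)$. Likewise $\pi(r,R)$ is the probability that some loop crosses $\Lambda_R\setminus\Lambda_r$. These are two-arm probabilities.

Besides the FKG inequality, finite energy and the comparison of boundary conditions, we use three facts.

**(K1)** A rectangle of fixed shape has an open crossing, and also a dual crossing, with probability at least $c$. This holds under any boundary condition at a distance proportional to its size (Ref. [5], Theorem 1.1).

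**(K2)** If $A$ depends on a square, and $B$ on the exterior of a concentric square larger by a fixed factor, then $\phi(A\cap B)\asymp\phi(A)\phi(B)$. This mixing property is a standard consequence of (K1) [8,15].

**(K3)** One has $\pi(R)\asymp\pi(r)\pi(r,R)$ and $\pi(r,R)\ge c(r/R)^{1-c}$. These are Propositions 2.3 and 2.2 of Ref. [8] on the square lattice. By Theorem 1.4 of Ref. [5], the honeycomb arm probabilities are the same up to constants.

The natural length of a loop of diameter $r$ is $m(r)=r^2\pi(r)$. By (K3),

$$c\,(R/r)^{1+c}\le m(R)/m(r)\le (R/r)^2\qquad(1\le r\le R). \tag{6}$$

## III. Critical properties

Put $s=|t|+|h|$ and define

$$L=L(s)=\inf\{r\ge1:\ s\,m(r)\ge1\},\qquad L(0)=\infty .$$

Thus $sL^2\pi(L)\asymp1$ for small $s>0$.

**Theorem.** Fix $0\le n\le1$. The following statements hold for all sufficiently small $s$.

1. *Free energy.* If $n>0$, or if $n=0$ and $|t|\le|h|$, then
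$$f_{\rm s}(t,h):=f(t,h)-f(0,0)-\rho t\asymp L^{-2}. \tag{7}$$

2. *Spin correlation.* Let $h=0$, and let $t\le0$ if $n=0$. For distinct edges $a,b$ at distance $R$,
$$c\,\pi(\min(R,L))^2\,e^{-CR/L}\le G(a,b)\le C\,\pi(\min(R,L))^2\,e^{-cR/L}. \tag{8}$$

3. *Response functions.* In the range of part 2 with $t\ne0$, the susceptibility satisfies $\sum_bG(a,b)\asymp L^2\pi(L)^2$. For $h>0$, the magnetization satisfies $\partial_hf(0,h)\asymp\pi(L)$. For $n>0$ and $t\neq0$, the monomer density satisfies $|\partial_tf(t,0)-\rho|\asymp\pi(L)$. Either one-sided derivative may be used.

Beyond the basic properties of the random-cluster model, the proof uses only (K1)–(K3). To convert the theorem into exponents one needs

$$\pi(r)=r^{-X+o(1)}, \tag{9}$$

with $X$ given by Eq. (1). On the square lattice, Eq. (9) is proved in Ref. [16] for $q=2$ and in Ref. [9] for $q=4$. For the other $q$ it follows from the preprint [6], as explained in Sec. IV F.

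**Corollary.** Given Eq. (9), we have $L=s^{-\nu+o(1)}$, and in the ranges of the theorem

$$\nu=\frac1{2-X},\qquad \alpha=\gamma=\frac{2-2X}{2-X},\qquad \eta=2X,\qquad \delta=\frac{2-X}{X}. \tag{10}$$

Here $\alpha$ is defined by $f_{\rm s}(t,0)=|t|^{2-\alpha+o(1)}$, and $\delta$ by $\partial_hf(0,h)=h^{1/\delta+o(1)}$.

| $n$ | $X$ | $\nu$ | $\alpha$ | $\gamma$ | $\delta$ |
|---|---|---|---|---|---|
| $0$ | 1/4 | 4/7 | – | 6/7 | 7 |
| $\sqrt2-1$ | 1/3 | 3/5 | 4/5 | 4/5 | 5 |
| $\sqrt3-1$ | 2/5 | 5/8 | 3/4 | 3/4 | 4 |
| $1$ | 1/2 | 2/3 | 2/3 | 2/3 | 3 |

The values of $\nu$ and $\gamma$ at $n=0$ agree with those obtained by Bradley [17] on the Manhattan lattice.

## IV. Derivation

### A. Upper bounds on the critical loops

Let $Q$ be a square of side $r$, and let $\mathcal N_Q$ be the number of loop arcs crossing the annulus $3Q\setminus2Q$. Put $\psi_r(\mathcal L)=1$ if $\mathcal L$ has diameter at least $r$, and $\psi_r(\mathcal L)=\min(1,|\mathcal L|/m(r))$ otherwise. With $\mathcal L_e$ the loop through $e$, define

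$$W_Q=\sum_{e\in Q}\psi_r(\mathcal L_e).$$

Both variables are determined by the tiles that meet $3Q$.

**Lemma 1.** For every $\lambda>0$, uniformly in $Q$ and $\xi$,

$$\phi^\xi_{5Q}[e^{\lambda\mathcal N_Q}]\le C(\lambda),\qquad \phi^\xi_{5Q}[e^{cW_Q/m(r)}]\le2 .$$

*Proof.* If $\mathcal N_Q=2k$, at least $k$ distinct open clusters of the annulus cross it. Cover its middle curve by $C/\epsilon$ squares of side $\epsilon r$. Reveal the clusters that meet these squares, one cluster at a time and square by square.

Revealed clusters are bounded by closed edges, so the remaining configuration is dominated by the wired measure on the annulus. By (K1), the current square therefore meets a further crossing cluster with probability at most $C\epsilon^c$. Thus $k$ is dominated by a sum of $C/\epsilon$ independent geometric variables of ratio $C\epsilon^c$. Taking $\epsilon$ small gives the first bound. It is trivial if $\epsilon r<r_0$.

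Two edges at distance $d\le r$ lie on the same loop with probability at most $C\pi(d)^2$, by (K2). Moreover, (K3) gives

$$\sum_{d\le r}d\,\pi(d)^2\asymp r^2\pi(r)^2 . \tag{11}$$

It follows that $\phi^\xi_{5Q}[\psi_r(\mathcal L_e)]\le C\pi(r)$, and hence $\phi^\xi_{5Q}[W_Q]\le Cm(r)$.

Let $\sigma(r)$ be the least number with $\phi^\xi_{5Q}[e^{W_Q/\sigma(r)}]\le2$ for all $\xi$ and all $Q$ of side $r$. Divide $Q$ into $K^2$ squares $Q'$ of side $r'=r/K$, with $K$ large. Then $m(r')\le m(r)$, so $W_Q\le\sum W_{Q'}$. For $0\le\beta\le1/\sigma(r')$, expansion of the exponential gives

$$\phi^\xi_{5Q'}[e^{\beta W_{Q'}}]\le\exp\!\big(C\beta m(r')+2\beta^2\sigma(r')^2\big).$$

Sort the $Q'$ into 25 classes, such that the $5Q'$ are disjoint within each class. Hölder's inequality and successive conditioning give, for $25\beta\sigma(r')\le1$,

$$\phi^\xi_{5Q}[e^{\beta W_Q}]\le\exp\!\big(K^2[C\beta m(r')+50\beta^2\sigma(r')^2]\big).$$

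Hence $\sigma(r)\le CK^2m(r')+CK\sigma(r')$, with $C$ independent of $K$. By Eq. (6),

$$\frac{\sigma(r)}{m(r)}\le CK^2+CK^{-c}\,\frac{\sigma(r')}{m(r')}.$$

Fix $K$ with $CK^{-c}\le1/2$. Iterating down to bounded scales shows that $\sigma/m$ is bounded. ∎

### B. Lower bounds on the critical loops

We need a form of arm separation [11,18], which we derive on the honeycomb lattice. A *strand* is an oriented arc of a loop. It is *positive* if its open side is on its left, and *negative* otherwise. To reveal a strand is to reveal the tiles that it meets.

A revealed strand has a *clean tip at scale $r$* if:

- it ends with a crossing $\zeta$ of a horizontal or vertical strip of width at least $2r$;
- the only revealed tiles within distance $2r$ of the tip are those met by $\zeta$.

Choose coordinates with the tip at the origin, the strip on its left, and the open side of $\zeta$ above. Extended by two horizontal rays, $\zeta$ divides the plane into an upper and a lower part. Let $\mathcal C$ consist of the tiles of $\Lambda_r\setminus\Lambda_{r/2}$ outside the band $\{x>0,\ |y|<r/10\}$. Let $\mathcal C^\pm$ be its unrevealed upper and lower tiles.

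Consider a honeycomb site shared by a tile of $\mathcal C^+$ and a tile of $\mathcal C\setminus\mathcal C^+$. The site lies above $\zeta$, so the second tile is met by $\zeta$. Inspection of the two states of that tile shows that the site belongs to the open side of $\zeta$. All such sites are therefore wired together.

Consequently, given everything outside $\mathcal C^+$, the law in $\mathcal C^+$ dominates the marginal of the free measure on $\mathcal C$. By (K1) and FKG, there is then a *barrier* with probability at least $c$. By this we mean a lattice path in $\mathcal C$, from its lower to its upper end, whose edges in $\mathcal C^+$ are all open. The dual statement holds in $\mathcal C^-$.

**Lemma 2.**

(a) Let a positive and a negative strand have clean tips at scale $r$, more than $4r$ apart. Let an unrevealed corridor of width $2r$ and length $Jr$, $J\geq1$, join the open ends of their regions $\mathcal C$. With conditional probability at least $c^J$, their open sides are joined and their dual sides are joined, within the corridor and these two regions.

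(b) There is $\epsilon_0>0$ with the following property. Under any $\phi^\xi_{\Lambda_{2r}(e)}$, the strand started from $e$ in a given direction reaches $\partial\Lambda_r(e)$ with a clean tip at scale $\epsilon_0r$ with probability at least $c\pi(r)$.

*Proof.* (a) Divide the corridor into two lanes. The opposite signs ensure that one lane joins the two regions $\mathcal C^+$, and the other the two regions $\mathcal C^-$.

Apply the preceding domination to the first lane together with the two regions $\mathcal C$. With probability at least $c^J$, a path runs around the first region, along the lane, and around the second, and its edges in the lane and in the regions $\mathcal C^+$ are open. A subpath then joins the open sides. Condition on these tiles and repeat the argument for the dual lane.

(b) Center coordinates at $e$. A strand that exits on the right ends with a crossing $\zeta$ of $[r/2,r]\times[-r,r]$. Reveal any one crossing of this rectangle, and look for barriers around its tip at the dyadic scales between $20\epsilon_0r$ and $r/10$. Barriers of both kinds occur except with probability $C\epsilon_0^c$.

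They prevent any other arc in the strip from running from $x=r/2$ to within $4\epsilon_0r$ of the tip. Indeed, suppose that such an arc lies above $\zeta$. Its closed tiles are not met by $\zeta$, for otherwise it would lie on the dual side of $\zeta$. The dual path alongside it would thus cross the open barrier at a closed tile of $\mathcal C^+$, which is impossible. The other case is dual.

By Lemma 1, the four such rectangles have a bounded expected number of crossings, even given the configuration in $\Lambda_{r/3}$. An exit without a clean tip therefore has probability at most $C\epsilon_0^c\,\pi(r/4)$. An exit has probability at least $c\pi(r)$ by (K2). In view of (K3), a small $\epsilon_0$ suffices. ∎

On the event in (a), choose a point on each strand. Going from one point to the other along the open side, and back along the dual side, gives a Jordan curve that the loops cross only at these two points. Hence **the two points are joined by a loop arc inside this curve.**

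Call a square $Q$ of side $r$ *bad* if some crossing of $3Q\setminus2Q$ has fewer than $\theta m(r)$ edges. Related length estimates are known for the lowest crossing in percolation [19] and for a single square-lattice interface [20].

**Lemma 3.** For every $\epsilon>0$ there is $\theta>0$ such that $\phi^\xi_{5Q}[Q\text{ bad}]\le\epsilon$ for all large $r$ and all $\xi$.

*Proof.* Each crossing of the annulus crosses one of four rectangles of size $r/2\times3r$ in the short direction. Take this rectangle to be $[0,r/2]\times[0,3r]$. Fix an integer $k$ and put $d=r/(48k)$. From a given point of the left side, follow the strand until it leaves the rectangle.

Suppose that it first reaches one of the lines $x=r/4+12jd$, $0\le j<k$, at a point $z$. Its tip is then clean. For an edge $e\in Q'=\Lambda_d(z+(6d,0))$, apply Lemma 2(b) at scale $d$ to the strand of opposite sign from $e$. Then apply Lemma 2(a), with a corridor lying between this line and the next.

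The Jordan curve through $z$ and $e$ stays to the left of the next line, and the starting point of the strand is outside it. Thus, with conditional probability at least $c\pi(d)$, the continuation of the strand visits $e$ before reaching the next line.

The number of edges of $Q'$ so visited has conditional mean at least $cm(d)$. It is at most $W_{Q'}$, whose second moment is at most $Cm(d)^2$. By the Paley–Zygmund inequality, this number exceeds $cm(d)$ with conditional probability at least $c$.

Given that the strand reaches $x=r/4$, it therefore crosses the rectangle with fewer than $cm(d)$ edges with probability at most $(1-c)^k$. Sum over the starting points. The expected number of strands that reach $x=r/4$ is bounded, by Lemma 1. The lemma follows for large $k$, since $m(d)\ge m(r)/(48k)^2$. ∎

### C. Free energy

Tile the plane by *blocks* of side $\ell=\epsilon_1L$, where $\epsilon_1$ is a small constant. By Eq. (6), $sm(\ell)$ is bounded below, and can be made as small as we wish by the choice of $\epsilon_1$. In particular

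$$\min(1,s|\mathcal L|)\le\psi_\ell(\mathcal L). \tag{12}$$

The eigenvalues satisfy $\lambda_+\lambda_-=e^{t+t'}$ and $(\lambda_+-e^t)(e^t-\lambda_-)=h^2e^t$. The first identity gives

$$\Omega(k)-Ne^{\mu k}=\big[e^{t'k}+ne^{tk}-Ne^{\mu k}\big]+e^{-tk}(\lambda_+^k-e^{tk})(e^{tk}-\lambda_-^k).$$

The bracket is nonnegative by convexity, and the last term is nonnegative by the second identity. For bounded $sk$ they are comparable to $nk^2(t-t')^2$ and $k^2h^2$ respectively. Also $\Omega(k)\le2e^{Csk}$. In the range of part 1, therefore,

$$0\le U(k)\le Csk\min(1,sk),\qquad U(k)\asymp(sk)^2\ \text{ for bounded }sk. \tag{13}$$

By Eqs. (12) and (13), $H\le Cs\sum_QW_Q$. Lemma 1, applied to 25 classes of blocks as before, gives

$$\ln\phi_{\mathcal D}[e^H]\le C|\mathcal E|/\ell^2+o(|\mathcal E|),$$

where the last term accounts for the blocks near the boundary.

For the lower bound, take a block $Q$ away from the boundary. With probability at least $c$, a loop crosses $3Q\setminus2Q$ and there is an open circuit in $9Q\setminus7Q$. This loop is confined to $9Q$. By Lemmas 3 and 1, its length lies between $cm(\ell)$ and $Cm(\ell)$, except on an event of probability less than half as large. It then contributes at least $c$ to $H$, and it is counted for boundedly many blocks. Jensen's inequality yields

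$$\ln\phi_{\mathcal D}[e^H]\ge\phi_{\mathcal D}[H]\ge c|\mathcal E|/\ell^2 .$$

Finally $\mu-\rho t=O(h^2)=o(L^{-2})$ by Eq. (6). Substitution in Eq. (4) proves part 1.

### D. Comparison with the critical measure

Now let $h=0$ and $t\ne0$. Put $B=\ln(1/\rho)$ if $n>0$, and $B=0$ if $n=0$. For a finite set $A$ of blocks, let $A^+$ be the set of blocks in $\bigcup_{Q\in A}5Q$, and define

$$Y(A)=\sum_{Q\in A}(B\mathcal N_Q+sW_Q).$$

To obtain the prefactor in Eq. (8), we carry along an event $E$. Put $d_0=\min(R,\ell)/10$. Let $E$ be the event that the loops through $a$ and $b$ leave $\Lambda_{d_0}(a)$ and $\Lambda_{d_0}(b)$ respectively, and put

$$p=\pi(d_0)^2\asymp\pi(\min(R,L))^2 .$$

The sets $A$ below contain the blocks of $a$ and $b$. The arguments also apply when $E$ is the sure event and $p=1$.

**Lemma 4.** If $\epsilon_1$ is small enough, then $\phi^\xi_{A^+}[1_Ee^{648Y(A)}]\le p\,e^{C|A|}$.

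*Proof.* Call $Q$ *far* if $5Q$ avoids $\Lambda_{2d_0}(a)$ and $\Lambda_{2d_0}(b)$. Given the configuration outside these two squares, $E$ has probability at most $Cp$. Lemma 1 and the division into 25 classes thus give the required bound for the sum over far blocks, with any fixed exponent once $\epsilon_1$ is small. Only boundedly many blocks remain. By Hölder's inequality, it suffices to treat each remaining $W_Q$ and $\mathcal N_Q$ separately.

Call a square $Q'$ of side $d$ *separated* if $5Q'$ is at distance at least $d$ from $a$ and $b$. Then $5Q'$ lies in an annulus of bounded aspect ratio around each of these points. Dropping these annuli from the arm events and using (K2) and (K3), we see that $E$ has probability at most $Cp$ given the configuration in $5Q'$. Hence Lemma 1 holds for $Q'$ under the measure $p^{-1}1_E\phi^\xi_{A^+}$, up to a constant factor.

Up to boundedly many edges, $Q$ is a union of separated squares $Q'$ of sides $d=2^{-j}\ell$, with boundedly many of each size. By Eq. (6), $\psi_\ell\le C\psi_d$ and $\sum_{Q'}m(d)\le Cm(\ell)$. Convexity of the exponential, with weights proportional to $m(d)$, gives

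$$\phi^\xi_{A^+}[1_Ee^{cW_Q/m(\ell)}]\le Cp .$$

This suffices, because $sm(\ell)$ is small.

Finally, each crossing of $3Q\setminus2Q$ has a point at distance at least $\ell/20$ from $a$, from $b$, and from the boundary of the annulus. So $\mathcal N_Q$ is at most a bounded sum of variables $\mathcal N_{Q'}$, with separated $Q'$ of side $\ell/100$. These have all exponential moments. ∎

**Lemma 5.** For every local function $V\ge0$, in the limit of large $\mathcal D$,

$$\phi_t[1_EV]\le e^{C|A|}\Big(p\,\max_\xi\phi_A^\xi[1_EV^2]\Big)^{1/2},\qquad \phi_t[V]\ge e^{-C|A|}\min_\xi\phi_A^\xi[V]. \tag{14}$$

Moreover $\phi_t[E]\le Cp$. The constants do not depend on $t$.

*Proof.* Here $U(k)=\ln[(1+ne^{tk})/N]-\rho tk$, which vanishes for $n=0$. This function is convex, with $U(0)=0$ and $0\le U'(k)\le s\min(1,sk)$. For $n>0$, the ratio of $(1+ne^{tk})/N$ to $e^{k\max(t,0)}$ lies in $[\rho,1]$. Consequently

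$$0\le U(k_1+\dots+k_j)-\sum_iU(k_i)\le Bj. \tag{15}$$

Cut the loops at every vertex in the blocks of $A$. Let $H_A$ be the sum of $U$ over the resulting pieces and the uncut loops. It does not depend on the tiles in $A$, and $H_A\le H$ by Eq. (15).

Call a piece *long* if it contains an edge outside $A^+$. A long piece crosses the annulus of the block where it starts, so there are at most $\sum_{Q\in A}\mathcal N_Q$ long pieces. Suppose that a cut loop has long pieces of lengths $k_1,\dots,k_j$, and that its other pieces have total length $k'$. By Eqs. (12) and (15) and the bound on $U'$,

$$U(|\mathcal L|)\le\sum_iU(k_i)+Bj+sk'\psi_\ell(\mathcal L).$$

Summing over the loops gives $H\le H_A+Y(A^+)$. The measure $\hat\phi=e^{H_A}\phi_{\mathcal D}/\phi_{\mathcal D}[e^H]$ therefore satisfies

$$\hat\phi\le\phi_t\le e^{Y(A^+)}\hat\phi . \tag{16}$$

Its mass is at most 1, and its conditional laws in $A$ are the critical ones. Using the upper bound in Eq. (16), then the Cauchy–Schwarz inequality, and then the lower bound, we get

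$$\phi_t[1_EV]^2\le\max_\xi\phi^\xi_A[1_EV^2]\;\phi_t[1_Ee^{2Y(A^+)}]. \tag{17}$$

We bound the last factor by applying Eq. (17) to the variable $Y$ itself. Define

$$\Phi(A)=\limsup_{\mathcal D}\,p^{-1}\phi_t[1_Ee^{324Y(A)}].$$

Let $\tau\ge0$ be the least number with $\Phi(A)\le e^{\tau|A|}$ for all $A$. It is finite, because each block contributes at most $C\ell^2$ to $Y$.

Use Eq. (17) with $A^+$ in place of $A$ and with $V=e^{324Y(A)}$. Lemma 4 and Hölder's inequality give

$$\Phi(A)^2\le e^{C|A|}\,\Phi(A)^{161/162}\,\Phi(A^{++})^{1/162}\le e^{(C+3\tau/2)|A|},$$

where we used $p^{-1}\limsup\phi_t[E]\le\Phi(A)$ and $|A^{++}|\le81|A|$. Thus $2\tau\le C+3\tau/2$, so that $\tau\le2C$ uniformly in $t$.

This proves $\phi_t[E]\le Cp$ and, through Eq. (17), the first bound in Eq. (14). For the second, Eq. (16) gives

$$\phi_t[V]\ge\hat\phi[1]\,\min_\xi\phi^\xi_A[V],\qquad \hat\phi[1]\ge\phi_t[e^{-Y(A^+)}]\ge1/\phi_t[e^{Y(A^+)}].$$

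The bound on $\tau$ for the sure event completes the proof. ∎

### E. Spin correlation

*Upper bound.* The event $a\sim b$ implies $E$. Hence $G\le Cp$ by Eq. (5) and Lemma 5, which suffices when $k=\lfloor R/\ell\rfloor$ is bounded.

For large $k$, the shorter arc from $a$ to $b$ visits a self-avoiding chain of $k$ blocks, starting at the block of $a$. Consecutive blocks share a side or a corner, so there are at most $8^k$ chains. Each chain contains at least $k/50$ far blocks whose squares $5Q$ are disjoint. The arc crosses the annulus of each of them.

Thus either $T\ge\theta m(\ell)k/100$, or some set $S$ of $\lceil k/100\rceil$ of these blocks consists of bad blocks. There are at most $16^k$ possible sets $S$.

For a given $S$, let $A$ consist of $S$ and the blocks of $a$ and $b$. By Lemma 3 and (K2), the probability under $\phi^\xi_{A^+}$ that $E$ occurs and all of $S$ is bad is at most $Cp\,\epsilon^{|S|}$. Applying Eq. (14) to $A^+$, we obtain

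$$G(a,b)\le Cp\left(e^{-\theta s m(\ell)k/100}+e^{Ck}\epsilon^{k/200}\right).$$

The constant $C$ does not depend on $\epsilon$. Choose $\epsilon$ so that the second term is at most $e^{-k}$, and then choose $\theta$ by Lemma 3. Since $sm(\ell)\ge c$, this is the upper bound in Eq. (8).

*Lower bound.* Let $A$ be the set of blocks within distance $\ell$ of the segment $ab$, so that $|A|\le C(1+R/\ell)$. Let $F$ be the event that a loop arc inside $A$ joins $a$ to $b$.

Apply Lemma 2(b) at scale $d_0$ to the positive strand from $a$ and the negative strand from $b$. Then apply Lemma 2(a) with a corridor along the segment. This gives

$$\phi^\xi_{A^+}[F]\ge p\,e^{-C|A|}.$$

For bounded $R$ the same bound follows from finite energy. Indeed, the boundary of an isolated spanning tree of a simply connected patch visits all kagome edges of the patch.

On $F$, either $\psi_\ell=1$ on the loop through $a$, or that loop has length less than $m(\ell)$. In both cases $sT\le1+Y(A)$. Since $F\subset E$, the Cauchy–Schwarz inequality and Lemma 4 give

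$$\phi^\xi_{A^+}[1_Fe^{-Y(A)}]\ge\frac{\phi^\xi_{A^+}[F]^2}{\phi^\xi_{A^+}[1_Ee^{Y(A)}]}\ge p\,e^{-C|A|}.$$

The second bound of Eq. (14), applied to $A^+$, and Eq. (5) now prove the lower bound in Eq. (8).

For $t=0$, take $\ell=\max(R,r_0)$ and use the estimates on $E$ and $F$ directly. This completes part 2.

### F. Response functions and exponents

Summing Eq. (8) with the help of Eq. (11) gives the susceptibility.

The function $f_{\rm s}(t,0)$ is convex, nonnegative, and zero at $t=0$. Hence

$$f_{\rm s}(t,0)\le|t\,\partial_tf_{\rm s}(t,0)|\le f_{\rm s}(2t,0).$$

By Eqs. (6) and (7), both bounds are of order $L^{-2}\asymp|t|\pi(L)$. This gives the density.

Since $Z$ is a polynomial in $h$ with nonnegative coefficients, $f$ is convex in $\ln h$. For $0<\epsilon<1$, therefore,

$$\frac{f(0,h)-f(0,\epsilon h)}{\ln(1/\epsilon)}\le h\,\partial_hf(0,h)\le\frac{f(0,2h)-f(0,h)}{\ln2}.$$

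By Eqs. (6) and (7), $f_{\rm s}(0,\epsilon h)\le C\epsilon L(h)^{-2}$. For small fixed $\epsilon$, both sides are thus of order $L^{-2}$. This gives the magnetization and completes the theorem.

It remains to recall the standard derivation of Eq. (9) from SLE convergence, as in Ref. [16]. Ref. [6] states that critical square-lattice Dobrushin interfaces converge to SLE$_\kappa$ for $1\le q\le4$, with $\kappa=4\pi/\arccos(-\sqrt q/2)=4/g$.

By arm separation [18] and mixing, the interface in $\Lambda_R$ meets $\Lambda_{\epsilon R}$ with probability comparable to $\pi(\epsilon R,R)$. For SLE$_\kappa$ this probability is comparable to $\epsilon^{1-\kappa/8}=\epsilon^X$ [21]. Thus $\pi(\epsilon R,R)\asymp\epsilon^X$ for $R\ge R(\epsilon)$, with constants independent of $\epsilon$. Quasi-multiplicativity gives Eq. (9) on the square lattice, and Theorem 1.4 of Ref. [5] transfers it to the honeycomb lattice.

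Substituting Eq. (9) in the definition of $L$ and in the theorem gives Eq. (10).

## V. Conclusion

For every $0<n\le1$, branch 0 of the kagome model is a continuous phase transition in the monomer fugacity, and its spin correlation length is of order $L$ on both sides. The fugacity and the field enter the singular free energy through the same length. The equality of temperature and magnetic dimensions conjectured in Ref. [4] thus holds for the thermodynamic singularities up to constant factors. In particular, any logarithmic corrections are common to both fields.

The range of $n$ cannot be extended upward. For $n>1$, Eq. (5) and Theorem 1.2 of Ref. [5] show that $G$ decays exponentially at $t=0$. We have not treated $n<0$, the region $t>|h|$ of the model with $n=0$, or changes of the vertex weights other than those in Eq. (2). The theorem does not depend on Ref. [6], but the numerical exponents do, except at $n=\sqrt2-1$ and $n=1$.

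The same proof applies to branch 0 on the square lattice, where $w_1=w_2=1/2$. At $n=1$ and $h=0$, that model is the F model at its transition point in a staggered field, with weights $a=b=1$ and $c_\pm=2e^{\pm t}$. Its singular free energy is therefore $|t|^{4/3+o(1)}$, and its staggered polarization is $|t|^{1/3+o(1)}$. This proves the Coulomb gas prediction (see Ref. [22]) at that point, which lies outside the free-fermion case solved by Baxter [23].
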